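\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\Tr{\mathrm{Tr}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\proj#1{|#1\rangle\langle #1|}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimal atomic detection in microwave cavity experiments: exact limits on efficiency and false counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best performance of an ionization detector for two-level atoms when both levels are coupled to a wide continuum and the ionizing pulse is arbitrary. The convex set of all click operators is determined exactly. It gives the optimal trade-off between efficiency and false counts, a closed formula for the smallest error probability, and the highest fidelity of the cavity state after a click. The limits depend only on the ratio of the ionization rates and on the Fano parameter, and explicit pulses reach them. The same trade-off bounds detectors with any number of continua and with field-dependent rates.
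\end{abstract}

\maketitle

\section{Introduction}

In microwave cavity quantum electrodynamics (QED) the field is probed by Rydberg atoms, which are afterwards ionized in two zones, $D_e$ for the upper level $\ket e$ and $D_g$ for the lower level $\ket g$ \cite{raimond}. What can be learned about the field is limited by the atoms that are missed and by those counted in the wrong zone.

These imperfections are often treated as empirical parameters \cite{trifanov}. Rossi, Nemes and Peixoto de Faria \cite{rossi} derived them from a Hamiltonian in which both levels have constant couplings to one continuum. They wrote the click probabilities and the fidelities of the cavity state as integrals over its eigenstates, and found that false counts make the detector sensitive to atomic coherence. Their formulas leave open how small the errors can be. The same question arises in qubit readout by tunneling, which has been analyzed for levels that decay independently \cite{zhang,korotkov} and for interfering decays with constant rates \cite{nesterov}. Pulses have been optimized by a genetic algorithm for selective field ionization \cite{gregoric}, and by numerical optimal control for population transfer through a continuum \cite{stefanatos}. We know of no sharp bound on the detection error that includes the interference and holds for all pulses.

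Here we obtain such a bound. It involves two numbers: the ratio $r\le1$ of the ionization rates of $\ket g$ and $\ket e$, and the Fano parameter $q$, which measures the coherent coupling of the levels through the continuum \cite{fano,knight}. Put
\begin{equation}
Q=\sqrt{1+q^2},\qquad \cos\theta=\frac{1-r}{1+r},\qquad \omega=\sqrt{1-Q^2\sin^2\theta}\:.
\label{par}
\end{equation}
For equally likely levels, the smallest error probability of a detection zone, over all pulse shapes, Stark shifts and durations, is given by
\begin{equation}
1-2P_{\min}=\frac{|q|}{Q+1}\exp\left[\frac{2\cos\theta}{\omega}
\artanh\frac{\omega}{|q|+Q\cos\theta}\right].
\label{main}
\end{equation}
The right side is real also for imaginary $\omega$, and is defined by continuity at $\omega=0$ and $q=0$. Equation (\ref{main}) is one consequence of a complete description of the convex set of measurements that the zone can perform.

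The derivation has two ingredients. A convexity argument reduces the design of the measurement to the steering of one state vector, starting from the state that is not ionized. The least loss in this steering is then found by minimizing the loss per step. The second idea comes from the work of Khaneja \textit{et al.} on spin relaxation \cite{rope,crop}. Our equations for the moduli of the amplitudes have the form of those of Ref.~\cite{crop} at maximal cross-correlation. There the ratio of the two couplings is a free control and the transfer is lossless, whereas here that ratio is restricted by the atom.

Section II solves the problem for one continuum and applies the solution to the cavity field. Section III extends the limits to several continua and to field-dependent rates. Section IV collects the conclusions, and the Appendix contains the wide-band limit and the integrals.

\section{Model for a pulsed detector}

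We take the Hamiltonian of Ref.~\cite{rossi} for the zone $D_e$ and let the field depend on time ($\hbar=1$):
\begin{align}
H(t)={}&\epsilon_e(t)\proj e+\epsilon_g(t)\proj g+\int\d k\,\epsilon_k\proj k\notag\\
&+f(t)\int\d k\,\big[(w_e\ket e+w_g\ket g)\bra k+\mathrm{h.c.}\big].
\label{ham}
\end{align}
A \textit{pulse} is any choice of real, piecewise smooth functions $f,\epsilon_e,\epsilon_g$ on a finite interval. The couplings satisfy $w_e\ge w_g>0$, so that $r=w_g^2/w_e^2=\tan^2(\theta/2)$ with $0<\theta\le\pi/2$. Write $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. The continuum is coupled to the bright state $\ket b=c\ket e+s\ket g$ and not to the dark state $\ket d=-s\ket e+c\ket g$.

In the wide-band limit (see Ref.~\cite{knight} and the Appendix), the block $K$ of the evolution operator between the discrete levels obeys
\begin{equation}
\frac{\d K}{\d t}=-\Big[iD(t)+\frac{\Gamma(t)}{2}(1+iq)\proj b\Big]K,\qquad K(0)=\openone\:,
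\label{K}
\end{equation}
where $D=\mathrm{diag}(\epsilon_e,\epsilon_g)$ and $\Gamma\propto f^2$. All results of this section refer to Eq.~(\ref{K}). It retains the indirect transitions between $\ket e$ and $\ket g$, which are set to zero in the last step of Ref.~\cite{rossi}. Complex conjugation reverses the signs of $q$ and of the splitting $\Delta=\epsilon_e-\epsilon_g$, so we may take $q\ge0$. We assume $q>0$ for now.

The operators associated with no click and with a click are $M=K^\dagger K$ and $E=\openone-M$. The efficiency is $\eta=\bra eE\ket e$ and the false-count probability is $\varphi=\bra gE\ket g$. We call an operator \textit{attainable} if pulses approach it arbitrarily closely.

For a nonzero vector $\ket v=v_e\ket e+v_g\ket g$, let $n=\langle v|v\rangle$ and define the Bloch angle $\beta\in[0,\pi]$ by $\tan(\beta/2)=|v_e/v_g|$. The dark state has $\beta=\theta$. Define
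\begin{equation}
R(\beta)=Q\sin\theta-\sin\beta,\qquad
h(\beta)=\frac{\cos\beta-\cos\theta}{R(\beta)},\qquad
N(\beta)=\exp\int_\theta^\beta h(\tilde\beta)\,\d\tilde\beta\:.
\label{N}
\end{equation}
The function $R$ is positive on $[0,\theta]$. If it has a first zero above $\theta$, the integral tends to $-\infty$ there, and we set $N=0$ from that point on. Thus $N$ is continuous and $N\le1$, with equality only at $\beta=\theta$. Let $\mathcal S$ be the compact set
\begin{equation}
\mathcal S=\text{convex hull of }\openone,\ 0\text{ and all }\proj v\text{ with }n\le N(\beta).
\label{S}
\end{equation}
We shall prove that
\begin{equation}
\mathcal S=\text{convex hull of all attainable operators }M.
\label{thm}
\end{equation}
Convex combinations correspond to choosing the pulse at random.

We show first that every $M$ lies in $\mathcal S$. The generator in Eq.~(\ref{K}) is a symmetric matrix. Hence $L=K^{T}$ is the propagator of the pulse run backwards, and the complex conjugate of $M$ is $LL^\dagger$. By the Lie--Trotter formula, $L$ is a limit of products of diagonal unitaries and of factors
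\begin{equation}
L_a=\exp\big[-\tfrac a2(1+iq)\proj b\big],\qquad a\ge0\:.
\end{equation}
The set $\mathcal S$ contains $\openone$ and is preserved by complex conjugation and by diagonal unitaries. It is therefore enough to show that $L_a\mathcal SL_a^\dagger\subset\mathcal S$. For the identity we have
\begin{equation}
L_aL_a^\dagger=\e^{-a}\,\openone+(1-\e^{-a})\proj d\in\mathcal S\:.
\label{mix}
\end{equation}
It remains to show that the evolution preserves the inequality $n\le N(\beta)$.

Let $\ket v$ evolve with the generator of Eq.~(\ref{K}), and let a prime denote the derivative with respect to the area $a=\int\Gamma\,\d t$. Put $x=|v_e|^2$, $y=|v_g|^2$ and $v_ev_g^*=-\sqrt{xy}\,\e^{i\chi}$. Then
\begin{equation}
x'=-c^2x+cs\sqrt{xy}\,(\cos\chi+q\sin\chi),\qquad
y'=-s^2y+cs\sqrt{xy}\,(\cos\chi-q\sin\chi).
\end{equation}
With $x=n\sin^2(\beta/2)$ and $y=n\cos^2(\beta/2)$, and adding the equation for the phase, we get
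\begin{subequations}
\label{bloch}
\begin{align}
2n'/n&=-1+\cos\theta\cos\beta+\sin\theta\sin\beta\cos\chi\:,\label{bn}\\
2\beta'&=-\cos\theta\sin\beta+\sin\theta\,(\cos\beta\cos\chi+q\sin\chi)\:,\label{bb}\\
2\chi'&=-\frac{2\Delta}{\Gamma}-q\cos\theta+\frac{\sin\theta}{\sin\beta}\,(q\cos\beta\cos\chi-\sin\chi)\:.\label{bc}
\end{align}
\end{subequations}
Introduce the abbreviations
\begin{equation}
A=1-\cos\theta\cos\beta,\quad B=\sin\theta\sin\beta,\quad C=\cos\beta-\cos\theta,\quad G=QA-B\:.
\end{equation}
They satisfy $A^2-B^2=C^2$, $G>0$ and
\begin{equation}
G^2=(QB-A)^2+q^2C^2\:.
\label{pyth}
\end{equation}
Collecting the terms in $1$, $\cos\chi$ and $\sin\chi$ in Eqs.~(\ref{bn}) and (\ref{bb}) gives
\begin{equation}
\Big(\ln\frac nN\Big)'=\frac{n'}{n}-h\beta'
=-\frac{\sin\theta}{2R}\Big[G-(QB-A)\cos\chi+qC\sin\chi\Big]\le0\:.
\label{lyap}
\end{equation}
The inequality follows from Eq.~(\ref{pyth}) and the Cauchy--Schwarz inequality. Under $L_a$ the components of $\ket v$ are analytic in $a$, so the poles $\beta=0,\pi$ are met only at isolated values of $a$, across which $n/N$ is continuous. Since $n$ stays positive, Eq.~(\ref{lyap}) also keeps the vector away from the region where $N=0$. Thus $n\le N(\beta)$ is preserved, and $M\in\mathcal S$.

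We now construct pulses that generate $\mathcal S$. Equality holds in Eq.~(\ref{lyap}) for
\begin{equation}
\cos\chi=\frac{QB-A}{G},\qquad \sin\chi=-\frac{qC}{G}\:.
\label{chi}
\end{equation}
Differentiation gives $\d\chi/\d\beta=q\sin\theta/G$. With this phase, Eqs.~(\ref{bb}) and (\ref{bc}) become
\begin{equation}
\beta'=-\frac{QCR}{2G},\qquad \chi'=-\frac{\Delta}{\Gamma}+\frac{qQC}{2G}\:.
\label{flow}
\end{equation}
Relation (\ref{chi}) is therefore maintained by the choice
\begin{equation}
\frac{\Delta}{\Gamma}=\frac{qQC}{2G}\Big(1+\frac{R\sin\theta}{G}\Big).
\label{law}
\end{equation}
According to Eq.~(\ref{flow}), $\beta$ moves away from $\theta$ on either side.

Fix $\beta_0\ne\theta$ in $(0,\pi)$ with $N(\beta_0)>0$, and take $\beta_1$ between $\beta_0$ and $\theta$. Let $L$ be the propagator that carries a unit vector along this trajectory from $\beta_1$ to $\beta_0$, and let $\ket{v_0}$ be the final direction. Then
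\begin{equation}
LL^\dagger\ge\frac{N(\beta_0)}{N(\beta_1)}\proj{v_0},\qquad \det LL^\dagger=\e^{-a}\:.
\end{equation}
As $\beta_1\to\theta$ the area $a$ diverges, because $\beta'$ vanishes linearly at $\theta$. Every limit point of $LL^\dagger$ is then a multiple of $\proj{v_0}$, with coefficient at least $N(\beta_0)$. The coefficient cannot be larger, since a rank-one member of $\mathcal S$ is a mixture of multiples of one projector. Hence $LL^\dagger\to N(\beta_0)\proj{v_0}$.

A free precession adjusts the phase of $\ket{v_0}$, and the angles $\beta_0=0,\theta,\pi$ follow by continuity. The absence of a field gives $M=\openone$. Repeated strong pulses separated by phase shifts of $\pi$ give $M\to0$, since each repetition multiplies the surviving probability by $\cos^2\theta$. This proves Eq.~(\ref{thm}).

If $\Delta$ is constant and has the sign of $q$, the optimal pulse for $\beta_0<\theta$ requires only a shaped envelope. Reversing the time in Eqs.~(\ref{flow}) and (\ref{law}), we find it in parametric form:
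\begin{equation}
t=\frac q\Delta\int_{\beta_0}^{\beta}\Big(\frac1R+\frac{\sin\theta}{G}\Big)\d\tilde\beta,\qquad
\Gamma=\frac{2\Delta\,G^2}{qQC\,(G+R\sin\theta)},\qquad \beta_0\le\beta<\theta\:.
\label{pulse}
\end{equation}
This pulse has finite duration. Its rate diverges at the end, and the optimum is approached as the cutoff is removed.

High peak rates are not essential, however. Suppose that $\Delta\neq0$ is fixed and that $\Gamma$ has any positive upper bound. Diagonal unitaries are produced, up to a phase, by waiting. The factor $L_a$ is produced, with error $O(1/m)$, by $m$ pulses of area $a/m$ repeated with period $2\pi/|\Delta|$. The attainable operators are thus the same.

For $q=0$ we pass to the limit. Inequality (\ref{lyap}) remains true if the Fano parameter in the dynamics is replaced by one of smaller modulus, with $N$ unchanged. As $q\downarrow0$, the function $N$ decreases to
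\begin{equation}
N(\beta)=\frac{\cos^2\theta}{\cos^2[(\theta+\beta)/2]}\quad(\beta<\theta),\qquad N(\theta)=1,\qquad N(\beta)=0\quad(\beta>\theta),
\label{N0}
\end{equation}
and the nested compact sets $\mathcal S$ decrease to the corresponding set. Equations (\ref{bloch}) with $q=\Delta=0$ and $\chi=\pi$ give $\d\ln n/\d\beta=\tan[(\theta+\beta)/2]$, which reproduces Eq.~(\ref{N0}). Thus Eq.~(\ref{thm}) holds for $q=0$ too. In forward time, the optimal sequence is a short pulse of finite area, a phase shift of $\pi$, and a short strong pulse.

The trade-off between $\eta$ and $\varphi$ follows by maximizing $\eta-\lambda\varphi$ over $\mathcal S$ for each $\lambda>0$. The identity gives zero, and $M=\proj v$ gives
\begin{equation}
\eta-\lambda\varphi=1-\lambda+n\big[\lambda\cos^2(\beta/2)-\sin^2(\beta/2)\big].
\label{lin}
\end{equation}
The bracket is positive at $\beta=0$ and decreases with $\beta$. Since $n\le1=N(\theta)$, the maximum has $\beta\le\theta$ and $n=N(\beta)$. In the variable $u=\tan(\beta/2)/\sqrt r\in[0,1]$, these operators have (see the Appendix)
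\begin{equation}
\eta(u)=1-ru^2y(u),\qquad \varphi(u)=1-y(u),\qquad
y(u)=\frac{(Q-1)c^2}{\Pi(u)}\,\e^{\tau(u)\cos\theta}\:,
\label{curve}
\end{equation}
where
\begin{equation}
\Pi(u)=Qs^2u^2-u+Qc^2,\qquad
\tau(u)=\frac2\omega\artanh\frac{\omega(1-u)}{(Q-1)(1+u)+Q(1-u)\cos\theta}\:.
\label{tau}
\end{equation}
Using $\d\tau/\d u=-1/\Pi$, we obtain
\begin{equation}
\frac{\d y}{\d u}=\frac{2s^2y}{\Pi}(1-Qu),\qquad
\frac{\d}{\d u}(\eta-\lambda\varphi)=\frac{2s^2y}{\Pi}\big[u^2-Q(1+\lambda)u+\lambda\big].
\label{der}
\end{equation}
The quadratic is positive at $u=0$ and negative at $u=1$, so the maximum is at its smaller root,
\begin{equation}
u_\lambda=\tfrac12\Big[Q(1+\lambda)-\sqrt{Q^2(1+\lambda)^2-4\lambda}\,\Big].
\end{equation}
We conclude that every pulse satisfies
\begin{equation}
\eta-\lambda\varphi\le\max\big\{0,\ \eta(u_\lambda)-\lambda\varphi(u_\lambda)\big\}\qquad\text{for all }\lambda>0\:,
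\label{trade}
\end{equation}
and that each of these bounds is attainable. For $q=0$ and $r<1$, one has $y=c^2(1-r)^2/(1-ru)^2$ and $u_\lambda=\min(\lambda,1)$.

The second entry of the maximum decreases strictly with $\lambda$, because $\varphi(u)>0$, and vanishes at a unique value $\lambda_c$. This value is the supremum of $\eta/\varphi$. The optimal trade-off consists of the arc (\ref{curve}) for $0\le u\le u_{\lambda_c}$ and of the straight segment joining its end to $\eta=\varphi=0$.

For equally likely levels the error probability is $P=(1-\eta+\varphi)/2$. This is the case $\lambda=1$, for which $u_\lambda=Q-q$, and substitution gives Eq.~(\ref{main}). For $q=0$ it reduces to $P_{\min}=r/(1+r)$, which a single short strong pulse attains. For $q>0$ the minimum is strictly smaller. Even with $r=1$, when the levels have equal ionization rates, they can be distinguished with $\eta-\varphi=q/(Q+1)$.

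\subsection{An example: cavity QED}

Let the atom and the cavity field enter the zone in the state $\rho=\sum_{i,j}\rho_{ij}\ket i\bra j$, where $i,j\in\{e,g\}$ and the $\rho_{ij}$ act on the field. After a click the unnormalized field state is
\begin{equation}
\Tr_A(E\rho)=\eta\,\rho_{ee}+\varphi\,\rho_{gg}+E_{ge}\,\rho_{eg}+E_{eg}\,\rho_{ge}\:,
\label{state}
\end{equation}
and its trace is the click probability. The last two terms are the coherence terms found in Ref.~\cite{rossi}. By Eq.~(\ref{thm}), the largest $|E_{eg}|$ is the maximum of $\frac12N\sin\beta$. Since
\begin{equation}
\frac{\d}{\d\beta}\ln(N\sin\beta)=\frac{Q\sin\theta\cos\beta-\cos\theta\sin\beta}{R\sin\beta}\:,
\end{equation}
we have the sharp bound
\begin{equation}
|E_{eg}|\le\tfrac12N(\beta_*)\sin\beta_*\:,\qquad \cot\beta_*=Q^{-1}\cot\theta\:.
\end{equation}

Consider now the entangled state $(\ket{e,0}+\ket{g,1})/\sqrt2$ studied in Ref.~\cite{rossi}. After a click in $D_e$, the fidelity of the field with $\ket0$ is $F_e=\eta/(\eta+\varphi)$. Its supremum over all pulses is
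\begin{equation}
F_e^{\max}=\frac{\lambda_c}{1+\lambda_c}<1\:.
\label{Fe}
\end{equation}
For $q=0$ we have $\lambda_c=1/r$ and $F_e^{\max}=1/(1+r)$. No pulse makes a click in the first zone unambiguous.

The second zone behaves differently. Let $D_g$ be described by Eq.~(\ref{ham}) with the two couplings exchanged, and let $E^{(2)}$ be its own click operator. A click in $D_g$ is then described by $K^\dagger E^{(2)}K$. It leaves the field in $\ket1$ with unit fidelity precisely when this operator is $p\proj g$ with $p>0$. The largest attainable $p$ is
\begin{equation}
p_{\max}=N(0)=\frac{Q-1}{Q}\,\e^{\tau(0)\cos\theta}\:,
\label{pg}
\end{equation}
which becomes $(1-r)^2/(1+r)$ for $q=0$.

To reach this value, choose $M=N(0)\proj g$ in the first zone and $E^{(2)}=\openone$ in the second. To see that it cannot be exceeded, suppose first that $E^{(2)}$ is invertible. Then $K$ has rank one and $M$ is a multiple of $\proj g$, so that $p\le\bra gM\ket g\le N(0)$.

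If instead $E^{(2)}$ has rank one, $\openone-E^{(2)}$ has the eigenvalue $1$. Apply Eq.~(\ref{thm}) to $D_g$, and recall that $N=1$ only for dark states. It follows that $E^{(2)}=\mu\proj w$ with $\mu\le1$, where the unit vector $\ket w$ has the populations of the bright state of $D_g$, and hence $\beta=\theta$. The propagator $K^T$ preserves $n\le N(\beta)$, so again $p\le N(0)$.

\section{Model for several continua}

In a real atom the levels may decay into several continua, and the ratio of the rates changes with the field. With real couplings and wide continua, the general equation is
\begin{equation}
\frac{\d K}{\d t}=-\Big[i\hat H(t)+\tfrac12\hat\Gamma(t)\Big]K\:,
\label{Kgen}
\end{equation}
where $\hat H$ and $\hat\Gamma\ge0$ are real, symmetric, piecewise continuous $2\times2$ matrices. We assume only that, at all times,
\begin{equation}
\Gamma_{gg}\ge r\,\Gamma_{ee}\:,\qquad |H_{eg}|\le\frac q2\sqrt{\Gamma_{ee}\Gamma_{gg}}\:.
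\label{class}
\end{equation}
Now $r$ is the best ratio of rates available at any field, and $q$ bounds the Fano parameter.

Let $\tilde N(\beta)=N(\beta)$ for $\beta\le\theta$ and $\tilde N(\beta)=1$ for $\beta\ge\theta$. Define $\tilde{\mathcal S}$ by Eq.~(\ref{S}) with $\tilde N$ in place of $N$. We shall show that $\tilde{\mathcal S}$ is the convex hull of the operators $M$ attainable in this class. As before, the case $q=0$ follows by a limit, so let $q>0$.

We first decompose the generator into channels of the kind studied in Sec.~II. At a given time write $\tan^2(\tilde\theta/2)=\Gamma_{gg}/\Gamma_{ee}$, so that $\theta\le\tilde\theta\le\pi$, and
\begin{equation}
\Gamma_{eg}=\kappa_1\sqrt{\Gamma_{ee}\Gamma_{gg}}\:,\qquad
2H_{eg}=q\,\kappa_2\sqrt{\Gamma_{ee}\Gamma_{gg}}\:,\qquad |\kappa_1|,|\kappa_2|\le1\:.
\end{equation}
For $\sigma_1,\sigma_2=\pm1$, take a channel with bright state $\sigma_1\cos(\tilde\theta/2)\ket e+\sin(\tilde\theta/2)\ket g$, Fano parameter $\sigma_1\sigma_2q$ and rate
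\begin{equation}
\tfrac14(\Gamma_{ee}+\Gamma_{gg})(1+\sigma_1\kappa_1)(1+\sigma_2\kappa_2)\ge0\:.
\end{equation}
The four channels add up to the generator in Eq.~(\ref{Kgen}), apart from a diagonal Hamiltonian. By the Lie--Trotter formula it suffices to show that each channel preserves $\tilde{\mathcal S}$. A diagonal unitary removes the sign $\sigma_1$ from the bright state.

The dark state of the channel has Bloch angle $\tilde\theta\ge\theta$, so Eq.~(\ref{mix}) again gives a member of $\tilde{\mathcal S}$. For vectors with $\beta\ge\theta$, or that remain at a pole, the ratio $n/\tilde N$ does not increase because $n$ does not. For $\beta<\theta$, use Eqs.~(\ref{bn}) and (\ref{bb}) with $\tilde\theta$ and $\pm q$ in the dynamics, keeping $h$ as in Eq.~(\ref{N}). The maximum over the phase is
\begin{equation}
\max_\chi\,2\Big(\frac{n'}n-h\beta'\Big)=U\cos\tilde\theta+V\sin\tilde\theta-1\:,
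\label{UV}
\end{equation}
where
\begin{equation}
U=\cos\beta+h\sin\beta\:,\qquad V=\sqrt{(\sin\beta-h\cos\beta)^2+q^2h^2}\:.
\end{equation}
For $\tilde\theta=\theta$ this maximum is zero, by Eqs.~(\ref{lyap}) and (\ref{chi}). Hence $V=(1-U\cos\theta)/\sin\theta$. Moreover $U\ge\cos\theta$, because $h>0$ and $\beta<\theta$. The right side of Eq.~(\ref{UV}) therefore equals
\begin{equation}
\cos(\tilde\theta-\theta)-1-(U-\cos\theta)\frac{\sin(\tilde\theta-\theta)}{\sin\theta}\le0\:.
\end{equation}
This proves that $M\in\tilde{\mathcal S}$.

Conversely, the generators of $\tilde{\mathcal S}$ with $\beta\le\theta$ are attained by the pulses of Sec.~II. A unit vector with $\beta>\theta$ is attained by a strong pulse with $\tilde\theta=\beta$. The description is thus exact.

The argument after Eq.~(\ref{lin}) used only $n\le1$ for $\beta>\theta$. Consequently, \textit{the trade-off (\ref{trade}), the minimal error (\ref{main}) and the maximal fidelity (\ref{Fe}) hold for every detector that satisfies Eq.~(\ref{class})}. The best detector of this class is the single-continuum one.

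\subsection{An example: cavity QED with small false counts}

Suppose first that the levels decay into different continua, so that $\Gamma_{eg}=H_{eg}=0$, and that $\Gamma_{gg}=r\Gamma_{ee}$. This is the rate-equation description of Refs.~\cite{zhang,korotkov}. Every pulse gives $1-\varphi=(1-\eta)^r$, and the smallest error is
\begin{equation}
P_{\mathrm{ind}}=\tfrac12\big[1-(1-r)\,r^{r/(1-r)}\big]\simeq\frac r2\Big(1+\ln\frac1r\Big)\qquad(r\to0)\:.
\end{equation}

For a shared continuum and fixed $q>0$, we integrate Eq.~(\ref{der}) from $y(1)=c^2$, with $\Pi=Q-u+O(r)$. Up to terms of order $r^2$, uniformly in $u$,
\begin{equation}
1-\eta=ru^2,\qquad \varphi=r\Big[1+2Q(1-u)-2q^2\ln\frac{Q-u}{Q-1}\Big].
\end{equation}
The error is least at $u=Q-q$, and the false counts are fewest at $u=1/Q$. Hence
\begin{align}
P_{\min}&=r\big[Q-q^2\arsinh(1/q)\big]+O(r^2)\:,\\
1-F_e^{\max}&=r\big[2Q-1-2q^2\ln(1+1/Q)\big]+O(r^2)\:.
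\end{align}
Both brackets tend to $1$ as $q\to0$. For large $q$ they behave as $2/(3q)$ and $4/(3q)$, respectively.

Interference thus removes the logarithm from the error, and the coherent coupling lowers it further. For $r=10^{-2}$ the formulas give $2.75\%$ for independent continua, $0.99\%$ for a shared continuum with $q=0$, and $0.53\%$ for $q=1$.

\section{Conclusions}

We have determined the convex set of all measurements that a pulsed ionization zone can perform on a two-level atom in the wide-band limit. From it we obtained the exact trade-off between efficiency and false counts, the smallest error probability, and pulses that reach these limits. The trade-off also bounds every detector with the same best ratio of rates and the same largest Fano parameter, whatever the number of continua.

For the cavity field, the fidelity after a click in the first zone has a sharp limit below one. The second zone can be freed of false counts altogether, with the optimal probability given by Eq.~(\ref{pg}).

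As in Ref.~\cite{rossi}, each zone reports only whether it has clicked. We have not treated strategies that use the time of the click, additional bound levels, or the energy dependence of the coupling near a threshold. Reaching the limits requires a shared continuum and control of the field on the scale of the period $2\pi/|\Delta|$. When these are not available, the limits remain valid as bounds.

\appendix*
\section{Evaluation of $K$ and of $N(\beta)$}

To obtain Eq.~(\ref{K}), take $\epsilon_k=k$ with $-\e^{\pi q}\Lambda\le k\le\Lambda$. Put $\gamma=[2\pi(w_e^2+w_g^2)]^{1/2}f$ and $\Gamma=\gamma^2$. If the continuum is initially empty, the discrete part $\psi_\Lambda$ of the state obeys exactly
\begin{equation}
\dot\psi_\Lambda=-iD\psi_\Lambda-\gamma\ket b\,\mathcal T\big[\gamma\langle b|\psi_\Lambda\rangle\big],\qquad
\mathcal T[z](t)=\int_0^t\d t_1\int\frac{\d k}{2\pi}\,\e^{-ik(t-t_1)}z(t_1)\:.
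\end{equation}
At frequency $\nu$, the operator $\mathcal T$ multiplies by $g(\nu/\Lambda)$, where
\begin{equation}
g(\nu)=\frac12\,\mathbf 1_{[-\e^{\pi q},\,1]}(\nu)+\frac{i}{2\pi}\ln\Big|\frac{\nu+\e^{\pi q}}{\nu-1}\Big|\:,\qquad g(0)=\frac{1+iq}{2}\:.
\end{equation}

Let $\psi=K\psi_\Lambda(0)$, $z=\gamma\langle b|\psi\rangle$ and $\zeta=\gamma\langle b|\psi_\Lambda-\psi\rangle$, with $z$ and $\zeta$ set to zero outside the pulse interval $[0,T]$. Subtracting the two equations of motion and using $\mathrm{Re}\,g\ge0$, we find
\begin{align}
\|\psi_\Lambda(T)-\psi(T)\|^2
&=-2\,\mathrm{Re}\int_0^T\zeta^*\big\{\mathcal T[\zeta]+\mathcal T[z]-g(0)z\big\}\,\d t\notag\\
&\le2\|\zeta\|_2\,\|\mathcal T[z]-g(0)z\|_2\:.
\end{align}
Here $\|\zeta\|_2^2\le4\int\Gamma\,\d t$. The function $z$ has bounded variation, so its Fourier transform is $O(1/|\nu|)$. The square of the last norm is then at most a constant times
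\begin{equation}
\frac1\Lambda\int\frac{|g(\nu)-g(0)|^2}{\nu^2}\,\d\nu\:.
\end{equation}
This integral is finite, since $g$ is smooth at zero, bounded at infinity, and has only logarithmic singularities. Thus Eq.~(\ref{K}) is exact as $\Lambda\to\infty$, for every fixed pulse.

To evaluate $N$, note that $\d R/\d\beta=-\cos\beta$. Equation (\ref{N}) then gives
\begin{equation}
N(\beta)=\frac{(Q-1)\sin\theta}{R(\beta)}\,\e^{\tau\cos\theta},\qquad \tau=\int_\beta^\theta\frac{\d\tilde\beta}{R(\tilde\beta)}\:.
\end{equation}
With $\tan(\beta/2)=\sqrt r\,u$, we have $R=2\sqrt r\cos^2(\beta/2)\,\Pi(u)$ and $\d\beta/R=\d u/\Pi$. This yields Eq.~(\ref{curve}) for $y=N\cos^2(\beta/2)$.

Let $Z=(Q-1)(1+u)+Q(1-u)\cos\theta$, which is positive on $[0,1]$. Then
\begin{equation}
Z^2-\omega^2(1-u)^2=4\Pi(u)\Pi(1),\qquad Z+(1-u)\frac{\d Z}{\d u}=2\Pi(1)\:.
\end{equation}
The expression (\ref{tau}) for $\tau$ therefore has derivative $-1/\Pi$ and vanishes at $u=1$, as required. For imaginary $\omega$ it is read with the principal branch of the arctangent.

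Finally, at $u=Q-q$ we have $1/u=Q+q$, and so
\begin{equation}
\frac{c^2-s^2u^2}{u}=\frac{\Pi(u)}{qu}=\frac{Z}{1-u}=q+Q\cos\theta\:.
\end{equation}
It follows that
\begin{equation}
\eta-\varphi=(1-ru^2)\,y=\frac{Q-1}{q}\,\e^{\tau\cos\theta},\qquad
\tau=\frac2\omega\artanh\frac{\omega}{q+Q\cos\theta}\:,
\end{equation}
which is Eq.~(\ref{main}), because $(Q-1)/q=q/(Q+1)$.

\end{document}
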